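\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dc}{\mathcal D}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Hurwitz varieties as boundary divisors]{On Hurwitz varieties as boundary divisors in the moduli spaces of stable Horikawa surfaces}
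\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the closure, inside the KSBA moduli space, of the Gieseker moduli space of surfaces with $K^2=2p_g-4$ or $K^2=2p_g-3$. Let $H$ be a component of a Hurwitz space of rational functions with prescribed ramification over $0,1,\infty$. We show that for all large $p_g$ this closure has a boundary divisor that is birational to the product of $H$ and a projective space and has the same field of definition as $H$. As a consequence: (1) every number field is the field of definition of a boundary divisor, so $\Gal(\ol\Q/\Q)$ acts faithfully on these divisors, and (2) every elliptic curve over $\ol\Q$, as well as varieties of general type of every dimension, occurs as the maximal rationally connected quotient of a boundary divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

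\section{Introduction}

Gieseker's moduli space $\M$ of canonical models of surfaces of general type with given $K^2$ and $\chi$ (\cite{Gie}) is an open subset of the projective Koll\'ar--Shepherd-Barron--Alexeev (KSBA) moduli space of stable surfaces (\cite{KSB}, \cite{Ko}). Let $\ol\M$ be its closure. The first step towards an explicit description of $\ol\M$ is to find its \emph{boundary divisors}, namely the components of $\ol\M\setminus\M$ of codimension 1 in $\ol\M$. For curves the answer is a short list: a boundary divisor of $\ol M_g$ is determined by a dual graph, and so it is defined over $\Q$.

For surfaces the main test case is that of \emph{Horikawa surfaces}, the minimal surfaces of general type with $K^2=2p_g-4+t$, where $t=0$ (first kind) or $t=1$ (second kind). We write $p_g=n+1$ and denote their moduli space by $\M^t_n$. By Horikawa's work (\cite{Ho1}, \cite{Ho2}), for $n\ge7$ it has one or two irreducible components, and these are unirational and defined over $\Q$. Recently Akhmedov, Auroux and Katzarkov proved that for $t=0$ and $16\mid K^2$ the two components even give the same smooth and symplectic manifold (\cite{AK}, \cite{AAK}).

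Several parts of the boundary of $\ol{\M^t_n}$ are known. For $t=0$, the stable surfaces with T--singularities are classified in \cite{MNU} and all the normal stable limits in \cite{AEHK}, while Rana and Rollenske (\cite{RR}) find a divisor of irreducible non-normal surfaces along which the two components meet. For $t=1$, Ciliberto and Pardini (\cite{CP}) show that for $n\ge 14$ the surfaces with a singularity of type $\frac14(1,1)$ give one or two divisors, and divisors arising from unimodal singularities are constructed for $n=1$ in \cite{GPSZ}. These results might suggest that, for large $n$, all the boundary divisors can be listed by means of singularity types and other combinatorial data.

We show that this is not the case: the boundary is at least as complicated as the classification of covers of the line. By a \emph{Hurwitz variety} we mean an irreducible component of the space of maps $\pp^1\to\pp^1$ with prescribed multiplicities over $0,1,\infty$, where the points of these three fibers are wholly or partly labelled (see \S\ref{ssec:hurwitz}). The Hurwitz varieties of dimension 0 are the planar dessins d'enfants with such a labelling.

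\begin{thmA}
Let $H$ be a Hurwitz variety and let $t\in\{0,1\}$. For every sufficiently large $n$ there is a boundary divisor $\Dc(H)$ of $\ol{\M^t_n}$ such that:
\begin{enumerate}
\item $\Dc(H)$ is birational to the product of $H$ and a projective space;
\item $\Dc(H)$ and $H$ have the same field of definition;
\item the general point of $\Dc(H)$ corresponds to a reducible Gorenstein surface, fibered in curves of arithmetic genus 2 over a tree of rational curves.
\end{enumerate}
\end{thmA}

\begin{corB}
Fix $t\in\{0,1\}$, a number field $K$, an elliptic curve $E$ over $\ol\Q$ and an integer $h\ge1$. For every sufficiently large $n$ the space $\ol{\M^t_n}$ has:
\begin{enumerate}
\item a boundary divisor whose field of definition is $K$;
\item a boundary divisor birational to the product of $E$ and a projective space;
\item a boundary divisor birational to the product of an $h$-dimensional variety of general type and a projective space.
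\end{enumerate}
In particular, $\Gal(\ol\Q/\Q)$ acts faithfully on the set of boundary divisors of $\bigsqcup_n\ol{\M^t_n}$.
\end{corB}

To our knowledge these are the first boundary divisors of $\ol{\M^t_n}$ that are shown not to be unirational, or not to be defined over $\Q$. Faithful Galois actions were known on the \emph{components} of the moduli space of all surfaces of general type (Easton--Vakil \cite{EV}, Bauer--Catanese--Grunewald \cite{BCG}). There, as in Vakil's Murphy's law (\cite{Va}), the surfaces are designed for the purpose. Here the smooth surfaces are given in advance and are as simple as possible, and all the complexity is created by the compactification.

Our construction has three steps. First (\S\ref{sec:hurwitz}) we encode a rational function of degree $e$ in the tangencies between the components of a curve on $\F_e$. We add to this curve twice the negative section and take the double cover $X_0$. Next (\S\ref{sec:surfaces}) we attach $2e$ surfaces to $X_0$ along fibers. Those attached at the tangencies are non-normal and have more moduli than expected, and the excess makes up for the conditions imposed by the tangencies. The resulting stable surfaces depend on exactly $\dim\M^t_n-1$ moduli. Finally (\S\ref{sec:smoothing}) we smooth them. The double section imposes $2e-1$ conditions on the $2e$ gluing parameters, which leaves one direction in which to smooth. The proofs are completed in \S\ref{sec:proof}.

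Some of the ingredients have well known precedents. Double covers whose branch curve contains twice the negative section, and their excess of moduli, are studied in \cite{RR}. Fibered surfaces over nodal curves appear in \cite{AV}, and their smoothability in the elliptic case is studied in \cite{AB}. The use of an obstruction to tie several gluing parameters together is in the spirit of \cite{Fr}, \cite{CH} and of the combs of \cite{GHS}, and our smoothing is a form of patchworking (cf.\ \cite{Sh}). Reading off an algebraic number as the cross-ratio of four distinguished points is taken from \cite{EV}.

\smallskip
\noindent{\bf Notation and conventions.} The ground field is $\C$. If $Y$ is a variety defined over $\Q$ and $Z\subset Y$ is a subvariety defined over $\ol\Q$, the \emph{field of definition} of $Z$ is the fixed field of its stabilizer in $\Gal(\ol\Q/\Q)$. The KSBA moduli space is defined over $\Q$, and $\sigma\in\Aut(\C)$ maps the class of a surface to the class of its $\sigma$--conjugate.

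On the Hirzebruch surface $\F_d$ we write $F$ for a fiber, $D$ for a section with $D^2=-d$, and $D_0:=D+dF$. For a divisor $B\in|6D_0-kF|$ we set $\beta(B):=B^2/12=3d-k$.

\section{Horikawa surfaces and stable double covers}\label{sec:covers}

In this section we set up a common description of Horikawa surfaces of both kinds and of the degenerations that we need. From Horikawa's classification we use only the following fact (see also \cite[Thm.~3.3, Thm.~3.5]{CP}).

\begin{thm}[\cite{Ho1}, \cite{Ho2}]\label{thm:horikawa}
For $n\ge7$, every irreducible component of the Gieseker moduli space $\M^t_n$ of surfaces with $K^2=2n-2+t$ and $\chi=n+2$ has dimension $7n+21-2t$.
\end{thm}

Fix $t\in\{0,1\}$. A \emph{ruled pair} $(W,B)$ consists of:
\begin{itemize}
\item a $\pp^1$--bundle $W\to C$ over a connected nodal curve of arithmetic genus 0;
\item an effective Cartier divisor $B$ of degree 6 on the fibers, containing no fiber over a node;
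\item if $t=1$, a fiber $R\not\subset B$ over a smooth point of $C$, on which $B$ has two ordinary triple points.
\end{itemize}
We require $B+tR$ to be divisible by 2 in the torsion free group $\Pic(W)$.

To a ruled pair we associate a Gorenstein surface $X$. If $t=0$, then $X$ is the double cover of $W$ branched on $B$. If $t=1$, let $\pi\colon\wt W\to W$ be the blow-up of the two triple points, with exceptional curves $E_1,E_2$. The strict transforms $\wt B$ and $\wt R$ are disjoint and $\wt R^2=-2$. On the double cover branched on $\wt B+\wt R$, the reduced preimage of $\wt R$ is a $(-1)$--curve in the smooth locus, and $X$ is obtained by contracting it. Then $X$ is smooth over $R$, and it is a finite double cover of the surface obtained from $\wt W$ by contracting $\wt R$ (cf.\ \cite[\S3.2]{CP}). Both constructions can be performed in families.

\begin{lem}\label{lem:stable}
Let $(W,B)$ be a ruled pair. For a component $W_i$ of $W$, set $B_i:=B|_{W_i}$ and let $\Delta_i\subset W_i$ be the sum of the fibers over the nodes. Assume that for every $i$ the pair $(W_i,\Delta_i+\frac12B_i)$ is log canonical and $2(K_{W_i}+\Delta_i)+B_i\sim2D_0+a_iF$ with $a_i\ge2$. Then $X$ is stable.
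\end{lem}

\begin{proof}
The pair $(W,\frac12B)$ is semi log canonical, hence so is $X$ by the Hurwitz formula (cf.\ \cite[\S2]{AP}). Over a component not containing $R$, the divisor $2K_X$ is the pull-back of the ample divisor $2D_0+a_iF$. Over the component containing $R$, it corresponds to
\[\pi^*(2D_0+a_iF)-E_1-E_2\sim\pi^*(2D_0+(a_i-1)F)+\wt R.\]
This divisor is big, has degree 0 on $\wt R$ and has positive degree on all the other curves. So $K_X$ is ample.
\end{proof}

\begin{lem}\label{lem:irreducible}
Let $(\F_d,B)$ be a ruled pair whose associated surface $X$ is stable. If $\beta:=\beta(B)\ge3d+3$, then $[X]\in\ol{\M^t_n}$, where $n=\beta-3-t$.
\end{lem}

\begin{proof}
We have $B\in|6D_0+aF|$ with $a\ge3$. If $t=0$, then $|B|$ is free and its general member is smooth. If $t=1$, consider the linear system spanned by $B$ and $3R+|6D_0+(a-3)F|$. Its general member is smooth off $R$ by Bertini's theorem, and has ordinary triple points at the same two points of $R$ as $B$. In both cases $X$ has a Gorenstein smoothing. The formulae for double covers give $K^2=2\beta-8-t$ and $\chi=\beta-1-t$.
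\end{proof}

\section{Hurwitz varieties and curves with tangencies}\label{sec:hurwitz}

\subsection{Hurwitz varieties}\label{ssec:hurwitz}
A \emph{Hurwitz datum} of degree $e$ consists of:
\begin{itemize}
\item values $c_i\in\{0,1,\infty\}$ and positive integers $\mu_i$, for $i=1,\dots,r$, such that $\sum_{c_i=c}\mu_i=e$ for each $c\in\{0,1,\infty\}$;
\item a partition of $\{1,\dots,r\}$ into subsets, called \emph{colours}, on which $c_i$ and $\mu_i$ are constant, and at least three of which are singletons.
\end{itemize}
Let $\wt\Hc\subset M_{0,r}$ be the set of the $(p_1,\dots,p_r)$ for which there is a map $\phi\colon\pp^1\to\pp^1$ with
\[\phi^*(c)=\sum_{c_i=c}\mu_ip_i\qquad\text{for }c=0,1,\infty.\]
Such a $\phi$ is unique. The group $\Gamma$ of the permutations that preserve every colour acts freely on $M_{0,r}$, because it fixes three indices. A \emph{Hurwitz variety} is an irreducible component of $\Hc:=\wt\Hc/\Gamma\subset M_{0,r}/\Gamma$.

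\begin{lem}\label{lem:dimH}
The set $\wt\Hc$ is closed and defined over $\Q$, and all its components have dimension $h:=r-e-2$. Given $z\notin\{0,1,\infty\}$, the general map in each component is unramified over $z$.
\end{lem}

\begin{proof}
A point lies in $\wt\Hc$ if and only if the three binary forms of degree $e$ with divisors $\sum_{c_i=c}\mu_ip_i$ are linearly dependent. This is a determinantal condition of codimension at most $e-1$, so every component has dimension at least $h$. By the Riemann--Hurwitz formula, $\phi$ has at most $2e-2-(3e-r)=h$ branch points besides $0,1,\infty$. There are finitely many covers of given degree and branch locus. So $\dim\wt\Hc\le h$, and the maps branched over $z$ form a subset of dimension less than $h$.
\end{proof}

\begin{lem}\label{lem:compose}
Every Hurwitz variety is birational to a Hurwitz variety with the same field of definition and with $r<2e$.
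\end{lem}

\begin{proof}
Set $\psi(z)=4z(1-z)$, so that $\psi(z)-1=-(2z-1)^2$. If $\phi$ is unramified over $\frac12$, the preimage of $\{0,1,\infty\}$ under $\psi\circ\phi$ consists of the $p_i$ and of the $e$ points of $\phi^{-1}(\frac12)$. Giving these $e$ points one new colour, we get a datum of degree $2e$ with $r+e$ points, hence with the same $h$. By Lemma \ref{lem:dimH}, $\phi\mapsto\psi\circ\phi$ is a morphism on a dense open subset of $\Hc$. It is defined over $\Q$, and forgetting the new points is a left inverse. So it maps distinct components birationally onto distinct components. Iterating, we reach $e>h+2$, that is, $r<2e$.
\end{proof}

\subsection{The curve associated with a rational function}\label{ssec:quartic}
Fix a point of $\wt\Hc$ and a coordinate $s$ on $\pp^1$ for which all the $p_i$ are finite. Write $\phi=P/Q$, where $P$, $Q$ are polynomials of degree $e$ and $Q$ is monic. For $\lambda\in\C\setminus\{\pm1\}$ set
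\[\ell_1:=\lambda P+Q,\qquad\ell_2:=P+\lambda Q,\qquad q:=P^2+2\lambda PQ+Q^2.\]
We choose $\lambda$ so that $q$ has $2e$ distinct roots; this excludes finitely many values. One has
\begin{equation}\label{eq:identities}
\ell_1^2-q=(\lambda^2-1)P^2,\quad\ \ell_2^2-q=(\lambda^2-1)Q^2,\quad\ \ell_1-\ell_2=(\lambda-1)(P-Q).
\end{equation}

We use coordinates $(s,y)$ on $\F_e$, replaced by $(1/s,y/s^e)$ near $s=\infty$, so that $D=\{y=\infty\}$. Let $V$ be the affine space of the polynomials $y^4+\sum_{j\le3}g_j(s)y^j$ with $\deg g_j\le(4-j)e$. It has dimension $10e+4$, and its elements define curves in $|4D_0|$ disjoint from $D$. Define
\[G:=(y-\ell_1)(y-\ell_2)(y^2-q)\in V.\]
The curve $\{G=0\}$ is the union of three smooth curves, which by \eqref{eq:identities} meet only over the $p_i$. Since $\lambda\ne\pm1$, the polynomial $G(p_i,y)$ has one double root, which we call $y_i$, and two simple roots. The two branches through $(p_i,y_i)$ are graphs of holomorphic functions of $s$, whose difference vanishes at $p_i$ to the order
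\[b_i:=2\mu_i\ \text{ if }c_i\in\{0,\infty\},\qquad b_i:=\mu_i\ \text{ if }c_i=1.\]
Note that
\begin{equation}\label{eq:5e}
b_1+\dots+b_r=5e.
\end{equation}

Fix small disjoint discs around the $p_i$. If $G'\in V$ is close to $G$ and $s$ lies in the $i$-th disc, exactly two roots of $G'(s,y)$ are close to $y_i$. The square of their difference is a holomorphic function $\disc_i(G')$ on the disc. The next lemma says, in effect, that deformations preserving the tangencies come from the Hurwitz space.

\begin{lem}\label{lem:equisingular}
Let $Z\subset V\times\C^r$ be the germ at $(G,p_1,\dots,p_r)$ of the set of the $(G',p_1',\dots,p_r')$ such that $\disc_i(G')$ vanishes at $p_i'$ to order at least $2b_i$ for all $i$. Then on $Z$ this order is exactly $2b_i$, and $\dim Z\le r+4$.
\end{lem}

\begin{proof}
The function $\disc_i(G')$ has exactly $2b_i$ zeros in the $i$-th disc, so all of them are at $p_i'$. Hence it is a square, and all the roots of $G'$ are holomorphic on the disc. Outside the discs, including at $s=\infty$, the roots $\ell_1,\ell_2$ of $G$ are simple and so they deform holomorphically. It follows that $G'$ has two roots $\ell_1',\ell_2'$ that are polynomials of degree at most $e$, close to $\ell_1,\ell_2$. After a small translation $y\mapsto y+g(s)$ with $\deg g\le e$, we may write
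\[G'=(y-\ell_1')(y-\ell_2')(y^2-q').\]

The polynomial $\ell_1'^2-q'$ has degree at most $2e$ and vanishes to order $2\mu_i$ at each $p_i'$ with $c_i=0$. So it is the square of a polynomial $P'$ with divisor $\sum_{c_i=0}\mu_ip_i'$. In the same way $\ell_2'^2-q'=Q'^2$, where $Q'$ has divisor $\sum_{c_i=\infty}\mu_ip_i'$, and $\ell_1'-\ell_2'$ has divisor $\sum_{c_i=1}\mu_ip_i'$. We choose the signs so that $(P',Q')$ is close to $\sqrt{\lambda^2-1}\,(P,Q)$. Then $P'+Q'$ is coprime to $\ell_1'-\ell_2'$, and the relation $\ell_1'^2-\ell_2'^2=P'^2-Q'^2$ gives
\[\ell_1'-\ell_2'=\kappa(P'-Q'),\qquad\ell_1'+\ell_2'=\kappa^{-1}(P'+Q')\]
for some $\kappa\in\C^*$.

Therefore $(p_1',\dots,p_r')$ defines a point of $\wt\Hc$, with map $P'/Q'$, and so it depends on at most $h+3$ parameters. It determines $(P',Q')$ up to a common scalar. Adding one parameter for this scalar, one for $\kappa$ and $e+1$ for the translation, we get $\dim Z\le h+e+6=r+4$.
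\end{proof}

\section{Reducible stable Horikawa surfaces}\label{sec:surfaces}

In this section and in the next one we fix $t$, a Hurwitz datum with $r<2e$ and a component $H$ of $\Hc$. We set $m:=2e$; note that $r\ge e+2$ and $m\ge4$. We normalize the coordinate $s$ by placing three points with singleton colours at fixed rational numbers. We choose these so that all the $p_i$ are finite at the general point of every component of $\Hc$.

\subsection{The construction}\label{ssec:construction}
Choose even integers $\rho_1,\dots,\rho_{m-1}\ge4$ such that, for $i\ne j$, one has $\rho_i=\rho_j$ if and only if $i,j\le r$ and $i,j$ have the same colour. Set
\[d_i:=b_i+\rho_i\ \text{ for }i\le r,\qquad d_i:=0\ \text{ for }r<i<m.\]
Given $n$, there are unique integers $d_m\in\{0,1\}$ and $\rho_m\equiv t\pmod2$ such that
\[\beta:=e+\sum_{i=1}^m(d_i+\rho_i)=n+3+t.\]
We assume $n$ so large that
\begin{equation}\label{eq:large}
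\rho_m\ge\rho_i+2\ \text{ for all }i<m,\qquad\beta\ge3\Big(e+\sum_{i=1}^md_i\Big)+3.
\end{equation}
Finally we set $k_i:=2d_i-\rho_i$. Then
\begin{equation}\label{eq:k}
2b_i<k_i=d_i+b_i<2d_i\ \text{ for }i\le r,\qquad k_i\le-4\ \text{ for }i>r.
\end{equation}

\smallskip
\noindent\underline{The central component.} Take a general point of $\wt\Hc$ lying over $H$, a general $\lambda$, and the polynomial $G$ of \S\ref{ssec:quartic}. Set
\[W_0:=\F_e,\qquad B_0:=2D+\{G=0\}.\]
Thus $B_0$ is the divisor of $G$, regarded as a polynomial of degree 6 in $y$, and $\beta(B_0)=e$. Choose general points $p_{r+1},\dots,p_m\in\C$. For $i>r$ set $y_i:=0$, except that $y_m\in\C$ is general if $d_m=1$.

\smallskip
\noindent\underline{The other components.} For $1\le i\le m$ let $W_i:=\F_{d_i}$, with coordinates $(u,w)$ that are replaced by $(v,w')=(1/u,u^{d_i}w)$ near $u=\infty$. Here $D=\{w=0\}$. Choose a polynomial
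\begin{equation}\label{eq:Li}
L_i=\sum_{j=0}^6a_{ij}(u)w^j,\qquad\deg a_{ij}\le jd_i-k_i,\qquad L_i(0,w)=G(p_i,y_i+w).
\end{equation}
For $i\le r$ the degree bounds force $a_{i0}=a_{i1}=0$. This is compatible with the last condition because $y_i$ is a double root, and one has $a_{i2}(0)\ne0$. For all $i$ one has $a_{i4}(0)=1$ and $a_{i5}(0)=a_{i6}(0)=0$.

The polynomial $L_i$ defines a divisor $B_i\in|6D_0-k_iF|$, with local equation $v^{-k_i}L_i$ near $v=0$, and $\beta_i:=\beta(B_i)=d_i+\rho_i$. If $t=1$, we also require $B_m$ to have two ordinary triple points on the fiber $R:=\{v=0\}\subset W_m$, and not to contain $R$.

\smallskip
\noindent\underline{Gluing.} For each $i\ge1$ we identify the fiber $\{u=0\}$ of $W_i$ with the fiber $\{s=p_i\}$ of $W_0$ by $w=y-y_i$. By \eqref{eq:Li} the $B_i$ glue to a Cartier divisor $B$ on the resulting surface $W$. Since $k_i$ is even for $i<m$ and $k_m\equiv t\pmod2$, we obtain a ruled pair $(W,B)$. Let $X=X_0\cup X_1\cup\dots\cup X_m$ be the associated surface.

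\begin{prop}\label{prop:stable}
For a general choice of the $L_i$, the surface $X$ is stable.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:stable}. One computes $a_0=4e-4$ and $a_i=\rho_i-2$ for $i\ge1$, so it remains to check log canonicity. The restriction of $B$ to a gluing fiber has only points of multiplicity at most 2. So, by inversion of adjunction, $(W_i,\Delta_i+\frac12B_i)$ is log canonical near $\Delta_i$. Away from $\Delta_i$ we argue as follows.

The support of $B_0$ is smooth off $\Delta_0$. For $1\le i\le r$ we have $B_i=2D+B_i'$, and the equation of $B_i'$ can be changed by $u$ times any section of the free system $|4D_0+(\rho_i-1)F|$. By Bertini's theorem, off $\Delta_i$ the curve $B_i'$ is smooth and transversal to $D$. In the same way $B_i$ is smooth off $\Delta_i$ for $i>r$, except when $t=1$ and $i=m$.

In this last case, triple points at two given points of $R$ impose $6+4+2=12$ independent linear conditions on the coefficients of $v^0,v^1,v^2$ in $v^{-k_m}L_m$. Since $k_m\le-4$, these conditions do not involve the coefficients of $u^0$ and $u^1$ in $L_m$, and the system $|B_m-3R-F|$ is free. So in general the triple points are ordinary and $B_m$ has no other singularity off $\Delta_m$.
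\end{proof}

\subsection{The number of moduli}\label{ssec:moduli}
Let $\mathcal G_i$ be the group of the automorphisms of $W_i$ that fix the fiber $\{u=0\}$ pointwise, and that preserve $R$ if $t=1$ and $i=m$. Every element of $\mathcal G_i$ is in a unique way a product of three transformations, one of each of the following types. We describe them by their action on $L_i$:
\begin{itemize}
\item[(a)] $a_{ij}(u)\mapsto a_{ij}(cu)$, with $c\in\C^*$;
\item[(b)] $a_{ij}(u)\mapsto(1+\theta u)^{jd_i-k_i}a_{ij}\big(u/(1+\theta u)\big)$, with $\theta\in\C$;
\item[(c)] $L_i\mapsto\sum_ja_{ij}(u)w^j(1+ug(u)w)^{6-j}$, with $g$ a polynomial of degree $<d_i$.
\end{itemize}
Type (b) is absent if $t=1$ and $i=m$, and type (c) is absent if $d_i=0$.

\begin{lem}\label{lem:iso}
The surface $X$ determines the point of $H$, the number $\lambda$, the points $p_{r+1},\dots,p_m$, the number $y_m$, and the orbit $\mathcal G_iL_i$ attached to each point $p_i$. Conversely, these data determine $X$.
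\end{lem}

\begin{proof}
The second claim is clear. Let $X\to X'$ be an isomorphism between two of our surfaces. An irreducible curve in $X_i$ that does not meet the other components is contained in a fiber, so the isomorphism respects the fibrations. On each component the general fiber is an irreducible stable curve of genus 2, and the covering involution is induced by its canonical map. So the isomorphism commutes with the involutions and induces an isomorphism $(W,B)\to(W',B')$ of ruled pairs. (For $t=1$, one recovers $W$ from the quotient by resolving its $A_1$ point and contracting $E_1$ and $E_2$.)

This isomorphism maps $W_0$, the only component that meets all the others, to $W_0'$. It permutes the remaining components preserving the numbers $\rho_i=\beta_i-d_i$, hence by an element of $\Gamma$. In particular it fixes three points of the base of $W_0$, so it is the identity on this base. Therefore $X$ and $X'$ give the same point of $M_{0,r}/\Gamma$, the same $P$ and $Q$, and the same $p_i$ for $i>r$.

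On $W_0$ the isomorphism has the form $y\mapsto cy+g(s)$. It matches the bisections $y^2=q$ and $y^2=q'$, so $g=0$. It matches the sections that meet these bisections over the zeros of $P$, so $c(\lambda P+Q)=\lambda'P+Q$. Hence $c=1$ and $\lambda=\lambda'$, and the isomorphism is the identity on $W_0$. If $d_m=1$ it matches the negative sections of $W_m$ and $W_m'$, so $y_m=y_m'$. Thus it restricts to an element of $\mathcal G_i$ on each of the remaining components.
\end{proof}

We define $\Dc(H)$ as the closure, in the KSBA moduli space, of the set of the stable surfaces $X$ constructed above.

\begin{prop}\label{prop:birational}
The variety $\Dc(H)$ has dimension $7n+20-2t$, and it is birational to the product of $H$ and a projective space.
\end{prop}

\begin{proof}
We first put a general $L_i$ in normal form. Write $\dot a_{ij}$ for the coefficient of $u$ in $a_{ij}$. Transformations (b) and (c) do not change $\dot a_{i6}$, and (a) multiplies it by $c$.

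Let $i\le r$. Transformation (b) adds $\rho_i\theta a_{i2}(0)$ to $\dot a_{i2}$, while (c) fixes $a_{i2}$ and adds $4uga_{i2}$ to $a_{i3}$. So the general orbit contains exactly one polynomial with
\[\dot a_{i6}=1,\qquad\dot a_{i2}=0,\qquad\deg a_{i3}\le\rho_i.\]
Let $i>r$. Transformation (c) adds $2g(0)$ to $\dot a_{i5}$, while (b) fixes $\dot a_{i5}$ and adds $(4d_i-k_i)\theta$ to $\dot a_{i4}$. So the general orbit contains exactly one polynomial with $\dot a_{i6}=1$, with $\dot a_{i5}=0$ if (c) is present, and with $\dot a_{i4}=0$ if (b) is present.

All these conditions are affine linear. Let $\wt H\subset\wt\Hc$ be the preimage of $H$. The data in normal form are then parametrized, birationally, by a bundle of affine spaces over an open subset of
\[\wt H\times\A^1\times\A^{m-r}\times\A^{d_m}\times(\Sym^2R)^t.\]
The last four factors account for $\lambda$, the $p_i$ with $i>r$, $y_m$ and the triple points. The group $\Gamma$ acts on this bundle by relabelling, and it acts freely on the base. So the quotient is again a bundle of affine spaces, and it is birational to the product of $H$ and a projective space. By Lemma \ref{lem:iso} its map to $\Dc(H)$ is generically injective, hence birational.

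It remains to count parameters. For $i\le r$, the number of free coefficients of $L_i$ is $\sum_{j=2}^6(jd_i-k_i)=7\beta_i+d_i+2b_i$, and $\dim\mathcal G_i=d_i+2$. This leaves $7\beta_i-2+2b_i$ moduli. For $i>r$, there are $7\beta_i$ free coefficients and $d_i$ parameters for $y_i$, which leaves $7\beta_i-2$ moduli. If $t=1$ and $i=m$, there are also 12 conditions and 2 parameters for the triple points, and the dimension of the group drops by one, so we lose 9 moduli. Using \eqref{eq:5e}, $h=r-e-2$ and $m=2e$, we get
\begin{align*}
\dim\Dc(H)&=h+1+(m-r)+7(\beta-e)-2m+10e-9t\\
&=7\beta-9t-1=7n+20-2t.\qedhere
\end{align*}
\end{proof}

\section{Explicit smoothings}\label{sec:smoothing}

We keep the notation of the previous section. Our aim is the following:

\begin{thm}\label{thm:smoothing}
The general surface $X$ constructed in \S\ref{ssec:construction} belongs to $\ol{\M^t_n}$.
\end{thm}

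We deform $(W,B)$ to a ruled pair over a smooth curve and then apply Lemma \ref{lem:irreducible}. The equation of the deformed curve is obtained from $G$ by inserting a rescaled copy of $L_i$ as a polar part at each $p_i$.

\subsection{A normalization}
Set $\alpha_i:=\dot a_{i6}$ and $\gamma_i:=\dot a_{i5}$. By generality $\alpha_i\ne0$. Using transformations of type (a), we arrange that $\alpha_i=\prod_{j\ne i}(p_i-p_j)^{-1}$ for all $i$. Then $\sum_i\alpha_i/(s-p_i)=\prod_i(s-p_i)^{-1}$. Since $m=2e$, expanding at $s=\infty$ gives
\begin{equation}\label{eq:alpha}
\sum_{i=1}^m\alpha_ip_i^l=0\qquad\text{for }0\le l\le2e-2.
\end{equation}
For $i\le r$, a transformation of type (c) adds $2g(0)$ to $\gamma_i$ and fixes $\alpha_i$. Since $r\ge e-1$ and the $p_i$ are distinct, we can also arrange that
\begin{equation}\label{eq:gamma}
\sum_{i=1}^m(\gamma_i-6\alpha_iy_i)p_i^l=0\qquad\text{for }0\le l\le e-2.
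\end{equation}

\subsection{The equations}
We introduce the following unknowns:
\begin{itemize}
\item a number $\tau$ and a polynomial $G'\in V$;
\item for $i\le r$, a point $p_i'\in\C$ and a polynomial $\xi_i(s)$ of degree $<d_i$;
\item for $i\le m$, two numbers $\alpha_i'$ and $\gamma_i'$.
\end{itemize}
For $i>r$ we put $p_i':=p_i$ and $\xi_i:=y_i$. We work near the point $o$ at which $\tau=0$, the primed unknowns equal the unprimed data, and $\xi_i$ is congruent modulo $(s-p_i)^{d_i}$ to one of the two branches of $\{G=0\}$ through $(p_i,y_i)$.

Let $L_i^+(u,w)$ be obtained from $L_i(u,w)-L_i(0,w)$ by replacing the coefficients $\alpha_i,\gamma_i$ with $\alpha_i',\gamma_i'$, and set
\[\Lambda_i(s,y):=L_i^+\Big(\frac{\tau}{s-p_i'},\ y-\xi_i(s)\Big).\]
This is a polynomial of degree at most 6 in $y$. Its coefficients are Laurent polynomials in $s-p_i'$ and are divisible by $\tau$. Let $\Lambda_i^-$ be its polar part at $p_i'$, and define
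\[\Phi:=G'+\sum_{i=1}^m\Lambda_i^-=\sum_{j=0}^6f_j(s)y^j,\qquad\Psi_i:=\Phi-\Lambda_i=\sum_{j=0}^6\Psi_{ij}(s)\,(y-\xi_i(s))^j.\]
The $\Psi_{ij}$ are regular functions of $s$ and of the unknowns near $(p_i,o)$, and $\Psi_i=G'$ when $\tau=0$. The functions $f_5$ and $f_6$ are divisible by $\tau$ and vanish at $s=\infty$. We impose the conditions
\begin{gather}
\Psi_{i0}\equiv0\bmod(s-p_i')^{k_i},\qquad\Psi_{i1}\equiv0\bmod(s-p_i')^{b_i}\qquad\text{for }i\le r,\label{eq:E1}\\
f_6/\tau=O(s^{-2e}),\qquad f_5/\tau=O(s^{-e})\qquad\text{as }s\to\infty.\label{eq:E2}
\end{gather}

\begin{lem}\label{lem:curve}
There are a smooth pointed curve $(T,0)$ and a morphism from $T$ to the set of solutions of \eqref{eq:E1} and \eqref{eq:E2}, such that $0$ maps to $o$ and $\tau$ vanishes on $T$ only at $0$.
\end{lem}

\begin{proof}
Set $\delta:=d_1+\dots+d_r$. Besides $\tau$, there are $(10e+4)+r+\delta+4e$ unknowns. By \eqref{eq:k} and \eqref{eq:5e}, condition \eqref{eq:E1} consists of $\delta+10e$ equations, and \eqref{eq:E2} consists of $(2e-1)+(e-1)$ equations. All of them are algebraic and regular at $o$. So every component through $o$ of the set of solutions has dimension at least $r+e+7$. It is therefore enough to show that $o$ is a solution, and that near $o$ the solutions with $\tau=0$ form a set of dimension at most $r+e+6$.

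Set $\tau=0$. Then
\[\frac{f_6}\tau=\sum_i\frac{\alpha_i'}{s-p_i'},\qquad\frac{f_5}\tau=\sum_i\frac{\gamma_i'-6\alpha_i'\xi_i(p_i')}{s-p_i'}.\]
So \eqref{eq:E2} holds at $o$ by \eqref{eq:alpha} and \eqref{eq:gamma}. When the other unknowns are fixed, \eqref{eq:E2} is a linear system in the $4e$ unknowns $\alpha_i',\gamma_i'$. Its matrix is block triangular with Vandermonde blocks, so it has rank $3e-2$, and the solutions form a space of dimension $e+2$.

Now consider \eqref{eq:E1}, which for $\tau=0$ does not involve $\alpha_i'$ and $\gamma_i'$. Near $(p_i,y_i)$ write
\[G'(s,\xi_i(s)+w)=U\cdot\big(w^2+g_1(s)w+g_0(s)\big),\]
where $U$ is a unit. Then \eqref{eq:E1} says that $g_0$ and $g_1$ vanish at $p_i'$ to order at least $k_i=d_i+b_i$ and $b_i$, respectively. This holds at $o$ by the choice of $\xi_i$.

For any solution, $\disc_i(G')=g_1^2-4g_0$ vanishes at $p_i'$ to order at least $2b_i$. By Lemma \ref{lem:equisingular}, $(G',p_1',\dots,p_r')$ lies in a set of dimension at most $r+4$. By the same lemma, the two roots $\eta_1,\eta_2$ of $G'$ near $y_i$ are holomorphic, and $\eta_1-\eta_2$ has order exactly $b_i$ at $p_i'$. So one of the two factors of $g_0=(\xi_i-\eta_1)(\xi_i-\eta_2)$ has order at most $b_i$, and the other has order at least $d_i$. Since $\deg\xi_i<d_i$, there are at most two possibilities for $\xi_i$.

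Summing up, the solutions with $\tau=0$ depend on at most $(r+4)+(e+2)$ parameters, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smoothing}}
We regard all the unknowns as functions on the curve $T$ of Lemma \ref{lem:curve}, which we shrink when necessary.

\smallskip
\noindent\underline{The family of ruled surfaces.} Let $\mathcal C\to T$ be the blow-up of $\pp^1\times T$ along the subschemes $\{s-p_i'=\tau=0\}$, for $i=1,\dots,m$. Its fiber over $0$ is a nodal curve. The function $u=\tau/(s-p_i')$ restricts to a coordinate on the $i$-th exceptional curve, vanishing at the node. Let $\sigma_i$ be the strict transform of $\{s=p_i'\}$, which is a section with local equation $v=1/u$, and let $\sigma_0:=\{s=\infty\}$.

We define a $\pp^1$--bundle $\mathcal W\to\mathcal C$ by taking as fiber coordinate $y$ away from these sections, $y/s^e$ near $\sigma_0$, and $w'=v^{-d_i}(y-\xi_i(s))$ near $\sigma_i$. The fiber of $\mathcal W$ over $0\in T$ is $W$.

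\smallskip
\noindent\underline{The family of branch curves.} Near the $i$-th exceptional curve we have
\[\Phi=L_i^+(u,y-\xi_i(s))+\Psi_i(s,y).\]
So the coefficients of $\Phi$ are regular on the complement of $\sigma_0\cup\dots\cup\sigma_m$. Moreover $\Phi$ restricts to $G$ on $W_0$ and, by \eqref{eq:Li}, to $L_i$ on $W_i$.

Near $\sigma_0$, condition \eqref{eq:E2} shows that $s^{-4e}\Phi$ is a polynomial in $y/s^e$ with regular coefficients. Near $\sigma_i$, for $i\ge1$, we have
\begin{equation}\label{eq:chart}
v^{-k_i}\Phi=v^{-k_i}L_i^+(1/v,v^{d_i}w')+\sum_{j=0}^6v^{jd_i-k_i}\,\Psi_{ij}(p_i'+\tau v)\,w'^j.
\end{equation}
The first term is regular by the degree bounds in \eqref{eq:Li}. By \eqref{eq:k}, the exponent $jd_i-k_i$ is negative only for $i\le r$ and $j=0,1$, when it equals $-k_i$ and $-b_i$. These two terms are regular by \eqref{eq:E1}.

So these local equations, regarded as sextics in the fiber coordinates, define a Cartier divisor $\mathcal B\subset\mathcal W$ that restricts to $B$ on $W$. Let $\mathcal F_i\subset\mathcal W$ be the preimage of $\sigma_i$, and let $\Sigma\subset\mathcal W$ be the section where the fiber coordinates are infinite. Taking the divisor of $\Phi$ we get
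\[\mathcal B\sim6\Sigma+4e\mathcal F_0-\sum_{i=1}^mk_i\mathcal F_i.\]
Hence $\mathcal B+t\mathcal F_m$ is divisible by 2 in $\Pic(\mathcal W)$. Since $k_m\le-4$, the right hand side of \eqref{eq:chart} for $i=m$ is constant along $T$ modulo $v^3$. So, if $t=1$, the two triple points persist along $\mathcal F_m$, and they remain ordinary.

\smallskip
\noindent\underline{Conclusion.} We have obtained a family of ruled pairs $(W_z,B_z)$, $z\in T$, and therefore a flat family of Gorenstein surfaces $X_z$ whose special fiber is $X$. Stability is an open condition in such a family (\cite[\S5]{KSB}, \cite[Ch.~2]{Ko}), so we may assume that all the $X_z$ are stable.

For $z\ne0$, the surface $W_z$ is obtained from $\F_e$ by $d_1+\dots+d_m$ elementary transformations. So $W_z\cong\F_d$ with $d\le e+\sum d_i$. By flatness $\beta(B_z)=\sum_{i=0}^m\beta(B_i)=\beta$, and $\beta\ge3d+3$ by \eqref{eq:large}. Lemma \ref{lem:irreducible} gives $[X_z]\in\ol{\M^t_n}$ for $z\ne0$, and hence $[X]\in\ol{\M^t_n}$. \qed

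\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem A}
By Lemma \ref{lem:compose} we may assume $r<2e$. Take any $n$ for which \eqref{eq:large} holds. By Theorem \ref{thm:smoothing} we have $\Dc(H)\subset\ol{\M^t_n}$. The general surface of $\Dc(H)$ is reducible, so $\Dc(H)$ does not meet the open set $\M^t_n$. By Proposition \ref{prop:birational} and Theorem \ref{thm:horikawa}, $\Dc(H)$ is a boundary divisor and satisfies (i). Statement (iii) holds by construction.

To prove (ii), we use the same integers $\rho_i$ for all the components of $\Hc$. The construction is given by formulae with rational coefficients, so $\sigma(\Dc(H))=\Dc(\sigma(H))$ for every $\sigma\in\Aut(\C)$. By the proof of Lemma \ref{lem:iso}, the surface $X$ determines the point $(p_1,\dots,p_r)$ of $M_{0,r}/\Gamma$. Hence distinct components of $\Hc$ give distinct divisors, and $H$ and $\Dc(H)$ have the same stabilizer. \qed

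\subsection{Proof of Corollary B}
By Theorem A it is enough to exhibit suitable Hurwitz varieties. We use Belyi's theorem (\cite{Be}) in the following form: for every finite set $S\subset\pp^1(\ol\Q)$ there is a non-constant $\psi\in\Q(z)$, branched only over $0,1,\infty$, such that $\psi(S)\subset\{0,1,\infty\}$. The set $S':=\psi^{-1}\{0,1,\infty\}$ has $\deg\psi+2$ elements.

\smallskip
(i) Write $K=\Q(\zeta)$ with $\zeta\ne0,1$ and take $S=\{0,1,\infty,\zeta\}$. Give each point of $S$ a colour of its own, and colour the other points of $S'$ according to their image and multiplicity under $\psi$. Here $h=0$, so this coloured configuration is a Hurwitz variety. An element $\sigma\in\Gal(\ol\Q/\Q)$ that fixes it must fix the cross-ratio $\zeta$. Conversely, if $\sigma(\zeta)=\zeta$, then $\sigma$ permutes $S'$ preserving the colours, because $\psi$ has rational coefficients. So the field of definition is $K$. The faithfulness of the Galois action follows, since every $\sigma\ne1$ moves some algebraic number.

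\smallskip
(ii) Write $E$ as the double cover of the $x$--line branched at $x_1,\dots,x_4\in\ol\Q$, and take $S=\{\infty,x_1,\dots,x_4\}$. For $x\notin S'$ consider $\phi_x(s):=\psi(s^2+x)$. The preimage of $\{0,1,\infty\}$ consists of $\infty$ and of the pairs $\pm\sqrt{z-x}$, for $z\in S'\setminus\{\infty\}$. So $e=2\deg\psi$, $r=2\deg\psi+3$ and $h=1$. We give singleton colours to $\infty$ and to the eight points $\pm s_j$, where $s_j^2=x_j-x$, and one colour to each of the remaining pairs.

Let $E'$ be the smooth projective curve with function field $\C(x,s_2/s_1,s_3/s_1,s_4/s_1)$. Using the coordinate $s/s_1$, one sees that the coloured configuration depends rationally on a point of $E'$ and determines this point. So $E'$ is birational to a Hurwitz variety. The map $E'\to\pp^1$ is a $(\Z/2)^3$--cover branched exactly at $x_1,\dots,x_4$, with ramification index 2. It factors through $E$, since $s_1s_2s_3s_4$ is a function on $E'$. Hence $E'\to E$ is \'etale with group $(\Z/2)^2$. Such a cover is isomorphic to multiplication by 2, so $E'\cong E$.

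\smallskip
(iii) For $l\ge1$ set $e:=h+l+1$, and let $Y\subset\pp^{e-1}$ be defined by
\[x_1^j+\dots+x_e^j=0,\qquad j=1,\dots,l.\]
By Vandermonde's determinant, the coordinates of a point of $Y$ take more than $l$ distinct nonzero values. So the Jacobian matrix has rank $l$, and $Y$ is a smooth, hence irreducible, complete intersection of dimension $h$. Its canonical bundle is $\mathcal O_Y(l(l+1)/2-e)$, which is ample for large $l$.

To $x\in Y$ we associate $\phi(s)=\prod_i(1-x_is)$. By Newton's identities, the polynomials obtained in this way are all the non-constant polynomials of degree at most $e$ that are congruent to 1 modulo $s^{l+1}$. So, for general $x$, the preimage of $\{0,1,\infty\}$ consists of $0$, $\infty$, the $e$ points $1/x_i$ and $h$ further points. Thus $r-e-2=h$. We give one colour to the last $h$ points and singleton colours to all the others. The coloured configuration depends rationally on $x\in Y$ and determines it, so $Y$ is birational to a Hurwitz variety. \qed

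\section{Remarks and questions}

\subsection{Classifying boundary divisors}
General members of Galois conjugate divisors have the same dual graph, the same types of singularities and components with the same numerical invariants. So Corollary B (i) shows that, for large $n$, arbitrarily many boundary divisors share all these data. Moreover, for a given Hurwitz datum the map $H\mapsto\Dc(H)$ is injective. Thus a list of the boundary divisors of all the $\ol{\M^t_n}$ would contain a list of the components of all the spaces $\Hc$. Our divisors parametrize reducible surfaces, so this does not conflict with the short lists of normal limits in \cite{AEHK}, \cite{MNU} and \cite{CP}.

\subsection{The second component}
The smoothings in Lemma \ref{lem:irreducible} have canonical image $\F_d$ with $3d\le n+t$. So, when $\M^t_n$ has two components, the divisors $\Dc(H)$ lie in the closure of the one whose general member has canonical image $\F_0$ or $\F_1$. Our method does not apply to the other component, and we do not know whether Corollary B holds for its closure.

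\subsection{Which varieties occur?}
We do not claim that the $\Dc(H)$ exhaust the boundary, nor that every birational type appears. Is every curve over $\ol\Q$ stably birational to a boundary divisor of some $\ol{\M^t_n}$? Is the same true for every variety over $\ol\Q$?

\end{document}
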